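\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Isot}{\mathrm{Isot}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Sig}{\Sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Infinitely generated isotopy subgroups]
{Infinitely generated isotopy subgroups of strongly irreducible Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $g\ge 3$ we construct strongly irreducible genus $g$ Heegaard splittings of closed orientable $3$-manifolds whose isotopy subgroup, the Goeritz group in the sense of Johnson and McCullough, is not finitely generated. Consequently the thick isotopy property fails for these splittings.
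\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Sig$ be a Heegaard surface of a closed orientable $3$-manifold $M$, and write $\Diff(M,\Sig)$ for the group of diffeomorphisms of $M$ carrying $\Sig$ to itself. The {\em mapping class group} $\MCG(M,\Sig)=\pi_0\Diff(M,\Sig)$ maps to $\MCG(M)$, and the kernel is the {\em isotopy subgroup} $\Isot(M,\Sig)$. Johnson and McCullough \cite{JM13} call this kernel the {\em Goeritz group}. It records the ways of moving $\Sig$ through $M$ and back to itself.

A basic problem about these groups is whether they are finitely generated; see Minsky's questions in \cite{Go07}, and \cite{El26} for a recent statement. Several positive answers are known. Johnson showed that both groups are finite when the splitting has distance at least four \cite{Jo10}, and finitely generated for a once-stabilization of a splitting of high distance \cite{Jo13}. Finite presentations in the latter case are the subject of Iguchi's paper \cite{Ig22}. Using the min-max methods of Colding, Gabai and Ketover \cite{CGK18}, Iguchi \cite{Ig20} also proved finite generation for every strongly irreducible splitting of a hyperbolic or spherical manifold. This suggests that strong irreducibility alone might suffice. Our main result says that, for the isotopy subgroup, it does not.

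\begin{theorem}\label{thm:main}
For every $g\ge 3$ there are infinitely many closed orientable irreducible $3$-manifolds $M$ having a strongly irreducible genus $g$ Heegaard splitting $(M,\Sig)$ with the following property: a subgroup of finite index in $\Isot(M,\Sig)$ surjects onto a free group of infinite rank. In particular, $\Isot(M,\Sig)$ is not finitely generated.
\end{theorem}

Here is the idea. We take a link $K\cup K'$ in $S^1\times S^2$ that is woven through a Heegaard torus $S$, so that either component can be made level but the two cannot be made level together. The manifold $M$ is obtained by replacing neighborhoods of $K$ and $K'$ with manifolds bounded by incompressible tori $T$ and $T'$. The surface $\Sig$ consists of the four-holed torus left over from $S$ and two further surfaces $F$ and $F'$.

Sliding $K$ or $K'$ once along itself gives elements $\tau,\tau'\in\MCG(M,\Sig)$. In $\MCG(M)$ they become Dehn twists along the disjoint tori $T$ and $T'$, so they commute. On $S$ they are braids that generate a free group. Thus $\Isot(M,\Sig)$ contains the commutator subgroup of a free group. To turn this subgroup into an obstruction, we must show that essentially every element of $\Isot(M,\Sig)$ is a braid on $S$. This is the content of the next theorem.

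\begin{theorem}\label{thm:orbit}
For the splittings constructed in Section~\ref{sec:construction}, the orbit of the isotopy class of $\partial F$ under $\Isot(M,\Sig)$ has at most two elements. The same holds for $\partial F'$.
\end{theorem}

The proof of Theorem~\ref{thm:orbit} uses the graphics of Rubinstein and Scharlemann \cite{RS96}. More precisely, it refines the analysis by Bachman and Derby-Talbot \cite[Section~4]{BD06} of how an isotopy of a strongly irreducible surface can change its slope on an essential torus.

Theorem~\ref{thm:main} has the following consequence for the space $\He(M,\Sig)=\Diff(M)/\Diff(M,\Sig)$ of Heegaard splittings.

\begin{corollary}\label{cor:space}
Let $(M,\Sig)$ be one of the splittings of Theorem~\ref{thm:main}. Then no component of $\He(M,\Sig)$ is homotopy equivalent to a complex with finite $1$-skeleton. Moreover, the thick isotopy property fails for every Riemannian metric on $M$.
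\end{corollary}

We remark that symmetries of Heegaard splittings coming from twists along tori were studied by Johnson and Rubinstein \cite{JR13}. Scharlemann \cite{Sc24} proved that certain kernels in surface braid groups are infinitely generated, with a view to Goeritz groups. Our results concern the kernel $\Isot(M,\Sig)$. We do not decide whether the full group $\MCG(M,\Sig)$ is finitely generated in these examples, nor what happens in genus two.

Section~\ref{sec:prelim} collects the results we quote, and Section~\ref{sec:construction} constructs the splittings. In Section~\ref{sec:meridians} we prove a strong form of their strong irreducibility. Theorem~\ref{thm:orbit} is proved in Section~\ref{sec:orbit}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:space} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We write $N(Z)$ for a closed regular neighborhood of $Z$, and $J$ for $[-1,1]$. A {\em meridian} of a handlebody is an essential simple closed curve on its boundary that bounds a disk in it. A splitting $M=V\cup_\Sig W$ is {\em strongly irreducible} if every meridian of $V$ meets every meridian of $W$. An arc in an annulus is {\em spanning} if it joins the two boundary components.

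\subsection{The space of Heegaard splittings}

\begin{theorem}[{Johnson--McCullough \cite[Corollary~1]{JM13}}]\label{thm:JM}
If $M$ is a closed orientable Haken manifold and $\pi_1M$ has trivial center, then each component of $\He(M,\Sig)$ is a classifying space for $\Isot(M,\Sig)$.
\end{theorem}

Fix a Riemannian metric on $M$. The splitting has the {\em thick isotopy property} if there are $A,\epsilon>0$ such that every loop in $\He(M,\Sig)$ based at $\Sig$ is homotopic to a loop of surfaces that have area less than $A$ and no compressing disk with boundary of diameter at most $\epsilon$.

\begin{theorem}[{Iguchi \cite[Theorem~1.1]{Ig20}}]\label{thm:thick}
For irreducible $M$, the thick isotopy property holds if and only if $\pi_1\He(M,\Sig)$ is finitely generated.
\end{theorem}

\subsection{Handlebodies and free groups}

\begin{theorem}[Li \cite{Li12}; see also Masur--Schleimer \cite{MS13}]\label{thm:Li}
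Let $H$ be a handlebody, and let $F\subset\partial H$ be a connected essential subsurface each of whose boundary components meets every meridian. Suppose that $H$ is not an $I$-bundle with $F$ as a horizontal boundary component and with a single annulus as vertical boundary. Then the arcs of $m\cap F$, where $m$ ranges over meridians in minimal position with $\partial F$, form a bounded set in the arc and curve complex of $F$.
\end{theorem}

We also use three classical facts.
\begin{itemize}
\item A simple closed curve on $\partial H$ that meets every meridian lies in no proper free factor of $\pi_1H$ \cite{St99}.
\item The intersection of two free factors is a free factor of each \cite{LS77}.
\item A nontrivial normal subgroup of infinite index in a free group has infinite rank \cite[Chapter~I]{LS77}.
\end{itemize}

\section{Construction of the splittings}\label{sec:construction}

\subsection{A woven link}

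Let $S$ be the quotient of $\R^2$ by the lattice generated by $(\pi,\pi)$ and $(\pi,-\pi)$. Define $L=K\cup K'\subset S\times J$ by
\[
K=\{(x,0,\tfrac12\cos x)\},\qquad K'=\{(0,y,-\tfrac12\cos y)\},\qquad x,y\in\R/2\pi\Z .
\]
The projections of $K$ and $K'$ cross twice, and each component passes over once. We identify $S$ with $S\times\{0\}$. It meets $K$ in $p,q=(\pm\pi/2,0)$ and $K'$ in $p',q'=(0,\pm\pi/2)$. We call these four points the {\em punctures}.

The link $L$ is a quotient of the infinite square weave. Its complement in $S\times\Int(J)$ is doubly covered by the finite-volume hyperbolic manifold in \cite[proof of Theorem~3.1]{CKP16}, so it is hyperbolic.

Fill both ends of $S\times J$ along the same slope $\mu$. The result is $Y\cong S^1\times S^2$, which $S$ splits into solid tori $V_Y$ and $W_Y$. Let $\xi\colon H_1(Y)\to\Z$ be an isomorphism. On $H_1(S)$ it is given by intersection with $\mu$. By Thurston's Dehn filling theorem \cite{Th80}, infinitely many slopes $\mu$ satisfy
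\begin{equation}\label{eq:mu}
M_0:=Y\setminus\Int N(L)\ \text{is hyperbolic},\qquad |\xi(K)|\ge3,\qquad |\xi(K')|\ge 3 .
\end{equation}
Fix one. Put $X=S\cap M_0$, $V_0=V_Y\cap M_0$ and $W_0=W_Y\cap M_0$. Each component of $L$ consists of a {\em $V$-arc} and a {\em $W$-arc}. The two $V$-arcs have disjoint vertical bridge disks, and so do the two $W$-arcs.

Suppose that $m,m'\subset X$ bound meridian disks of $V_Y$ and $W_Y$ that miss $K$. Orient them so that $m-m'=\partial Z$ for a $2$-chain $Z$ in $S$. The two disks and $Z$ form a generator of $H_2(Y)$. Hence
\begin{equation}\label{eq:chain}
\text{the multiplicities of $Z$ at $p$ and $q$ differ by $|\xi(K)|\ge 3$.}
\end{equation}

\subsection{Caps}

Let $H$ be a handlebody of genus $h+1$. Choose an annulus $A\subset\partial H$ as follows.
\begin{itemize}
\item If $h=0$, the core of $A$ runs seven times longitudinally and twice meridionally.
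\item If $h\ge1$, the core of $A$ is nonseparating and meets every meridian at least three times. Such curves exist by \cite{He01}.
\end{itemize}
The closure $F$ of $\partial H\setminus A$ has genus $h$ and two boundary components, and it is incompressible in $H$.

\begin{definition}
A properly embedded disk $D\subset H$ is {\em admissible} if $\partial D$ meets $\partial F$ transversely and nontrivially, every arc of $\partial D\cap F$ is essential in $F$, and at most one arc of $\partial D\cap A$ is inessential in $A$.
\end{definition}

\begin{lemma}\label{lem:cap}
\begin{enumerate}
\item An admissible disk has at least three spanning arcs in $A$. If $h=0$, it has exactly seven arcs in $A$, all spanning.
\item If $h\ge1$, the arcs in $F$ of all admissible disks form a bounded set in the arc and curve complex of $F$.
\item A spanning arc of $A$ is not homotopic in $H$, rel endpoints, into $F$.
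\end{enumerate}
\end{lemma}

\begin{proof}
(1) An inessential curve that meets $\partial F$ forms at least two bigons with it. So $\partial D$ is a meridian. It can be made to meet the core of $A$ only along its spanning arcs, so there are at least three of them. If $h=0$, the arcs in $F$ are spanning, so $\partial D$ meets the two components of $\partial F$ equally often. This rules out a single inessential arc in $A$. Thus $\partial D$ is in minimal position and has seven arcs in $A$.

(2) The exception in Theorem~\ref{thm:Li} does not occur, since a vertical disk would meet the core of $A$ twice. If $\partial D$ is not in minimal position, remove its bigon with $\partial F$, and then each new bigon that appears. There is never more than one. Every arc in $F$ of the resulting meridian is an arc of $\partial D$, or is obtained by joining two of these along $\partial F$. So the arcs of $\partial D$ lie within distance two of the bounded set in Theorem~\ref{thm:Li}.

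(3) Otherwise $\pi_1F\to\pi_1H$ is onto, and hence an isomorphism. But the image has index seven if $h=0$, and the ranks are $2h+1$ and $h+1$ if $h\ge1$.
\end{proof}

A {\em cap of genus $h$} is a union $C=V_C\cup_FW_C$ of two copies of $H$ along $F$. If $h\ge1$, we glue by a high power of a pseudo-Anosov map of $F$. By Lemma~\ref{lem:cap}~(2), we can then arrange the following:
\begin{equation}\label{eq:far}
\parbox{0.8\textwidth}{each arc in $F$ of an admissible disk in $V_C$ meets each arc in $F$ of an admissible disk in $W_C$ at least three times.}
\end{equation}
The torus $T=\partial C$ is the union of two copies $A_V\subset V_C$ and $A_W\subset W_C$ of $A$. We write $\partial F=c\cup c'$.

By Lemma~\ref{lem:cap}~(3), a curve on $T$ that crosses $c$ once is a hyperbolic element of the amalgam $\pi_1C=\pi_1V_C*_{\pi_1F}\pi_1W_C$. It follows that $T$ is incompressible in $C$ and that, with basepoint on $c$,
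\begin{equation}\label{eq:peripheral}
\pi_1T\cap\pi_1F=\langle c\rangle .
\end{equation}

\subsection{The splitting}

Given $g\ge 3$, take a cap $C$ of genus $g-3$ and a cap $C'$ of genus $0$. Objects belonging to $C'$ are written $F'$, $T'$, $A'_V$, and so on. Glue $C$ to $M_0$ along $\partial N(K)$, with $A_V$ going to $\partial N(K)\cap V_Y$. Glue $C'$ along $\partial N(K')$ in the same way. Set
\[
M=C\cup M_0\cup C',\qquad \Sig=F\cup X\cup F',
\]
\[
V=V_C\cup V_0\cup V_{C'},\qquad W=W_C\cup W_0\cup W_{C'} .
\]
The bridge disks show that $V$ is a boundary connected sum of $V_C$, $V_{C'}$ and a solid torus. The same is true of $W$. Thus $(M,\Sig)$ is a Heegaard splitting of genus $g$, and $\pi_1V_C$ is a free factor of $\pi_1V$.

The manifold $M$ is a union of irreducible manifolds along incompressible tori. So it is Haken, and $M_0$ is one of its JSJ pieces. The volume of $M_0$ takes infinitely many values as $\mu$ varies, so we obtain infinitely many manifolds $M$.

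\section{Meridians of the splitting}\label{sec:meridians}

In this section we prove the following strengthening of strong irreducibility.

\begin{proposition}\label{prop:three}
Every meridian of $V$ meets every meridian of $W$ in at least three points.
\end{proposition}

Definitions and lemmas stated for $V$ or $C$ apply equally to $W$ or $C'$.

\subsection{Traces}

A {\em $V$-trace} is an essential curve in $X$ that bounds a disk in $V_0$, or an essential arc in $X$ that cobounds a disk in $V_0$ with an arc in $A_V\cup A'_V$. In the second case the trace is a {\em shadow} of $K$ or $K'$ if the arc in the annulus is spanning. Otherwise it is a {\em wave}.

\begin{lemma}\label{lem:trace}
Let $\delta$ be a $V$-trace and $\eta$ a $W$-trace.
\begin{enumerate}
\item If they are disjoint, then they are shadows of the same component of $L$.
\item If both are closed, then they meet in at least three points.
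\item If one is closed and the other is a wave, then they meet in an even number of points.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $N(L)$ to $L$. A shadow becomes an arc joining two punctures. A wave becomes a loop through one puncture, and it can be pushed off that puncture to give a closed trace. Every closed trace is null-homologous in $S$ or has slope $\mu$, so two closed traces meet an even number of times. This proves (3).

Call a trace {\em large} if it is a loop that is essential in $S$, and {\em small} otherwise. For small $\delta$, let $B(\delta)$ be $\delta$ itself if $\delta$ is a shadow, and the disk in $S$ bounded by $\delta$ if it is a loop. Say that $\delta$ {\em encloses} a component of $L$ if $\delta$ is a shadow of it, or if the component has a puncture in the interior of the disk $B(\delta)$. A small trace encloses at least one component. When $\delta$ is a loop, its disk in $V_Y$ cobounds a ball with $B(\delta)$, and this ball contains the $V$-arc of each enclosed component. So in all cases that arc is homotopic, rel endpoints, into $B(\delta)$.

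To prove (1) and (2), suppose that $\delta$ and $\eta$ are disjoint in $X$, or that they are closed, in minimal position, and meet twice.

\medskip
\noindent\textbf{Case 1:} Both traces are large.

After pushing any waves off the punctures, we have two closed traces of slope $\mu$ meeting at most twice. The multiplicities of a $2$-chain between them differ by at most two. This contradicts \eqref{eq:chain}.

\medskip
\noindent\textbf{Case 2:} Exactly one trace, say $\eta$, is large.

A component enclosed by $\delta$ is homotopic to the union of its $W$-arc and an arc in $B(\delta)$. This loop in $W_Y$ has intersection number $0$ or $\pm1$ with the meridian disk bounded by $\eta$. This contradicts \eqref{eq:mu}.

\medskip
\noindent\textbf{Case 3:} Both traces are small.

If they meet twice, then $B(\delta)\cup B(\eta)$ is a disk, and the bigon $B(\delta)\cap B(\eta)$ contains a puncture. The corresponding component is enclosed by both traces, so it is null-homotopic in $Y$. This contradicts \eqref{eq:mu}. The same contradiction arises if one of $B(\delta)$ and $B(\eta)$ contains the other.

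So $B(\delta)$ and $B(\eta)$ meet at most in punctures. If a component is enclosed by both traces, then both are shadows of it, as required. Otherwise we may assume that $\delta$ encloses only $K$ and $\eta$ encloses only $K'$. Push each loop off any puncture that it does not enclose. We then obtain disjoint balls $U\subset V_Y$ and $U'\subset W_Y$, each meeting $S$ in a disk, such that $U\cap L$ is the $V$-arc of $K$ and $U'\cap L$ is the $W$-arc of $K'$.

Isotoping $S$ across both balls gives a Heegaard torus of $Y$ that separates $K$ from $K'$. Each component of $L$ has winding number at least three in its solid torus. So this torus is incompressible and not boundary parallel in $M_0$, which contradicts hyperbolicity.
\end{proof}

\subsection{Fans}

Let $D\subset V$ be an essential disk. We always assume that $\partial D$ meets $\partial F\cup\partial F'$ minimally and that $D$ meets $A_V\cup A'_V$ only in arcs. These arcs cut $D$ into {\em pieces}, which form the vertices of a tree. The leaves are the {\em terminal} pieces. If there are no arcs, then $D$ itself is terminal.

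A terminal piece does not lie in a cap, by Lemma~\ref{lem:cap}~(1) and the incompressibility of $F$ and $F'$. So it meets $X$ in a $V$-trace, which we call a {\em terminal trace} of $D$. If a terminal trace is a shadow, then the adjacent piece has a spanning arc. That piece has at least three arcs in the annulus, since otherwise it would be admissible and would violate Lemma~\ref{lem:cap}~(1). Hence
\begin{equation}\label{eq:three}
\text{a disk with a terminal shadow has at least three terminal pieces.}
\end{equation}

\begin{definition}
A piece $D_1\subset V_C$ is a {\em fan} if all but at most one of its arcs in $A_V$ are spanning and cut off from $D$ a subdisk whose interior misses $A_V$. We call these arcs {\em capped}. The arcs of $\partial D$ in the subdisks are the {\em shadows} of the fan.
\end{definition}

A fan is admissible. If every terminal trace of $D$ is a shadow of $K$, then $D$ has a fan: root the tree at a leaf, and take a non-terminal piece farthest from the root.

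When $C$ has genus $0$, a fan $D_1$ cuts $A_V$ into seven cyclically ordered {\em rectangles}.

\begin{lemma}\label{lem:fan}
Let $D_1\subset V_C$ and $E_1\subset W_C$ be fans. Suppose that the arcs in $F$ and the shadows of $D_1$ meet those of $E_1$ in at most two points altogether. Then $C$ has genus $0$. Moreover, let $\mathcal B$ be the set of shadows of $E_1$ that miss the shadows of $D_1$. Then no union of two adjacent rectangles contains all the endpoints of $\mathcal B$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:far}. For the second, note that $E_1$ has seven arcs in $F$. At most two of its arcs in $F$ and shadows meet those of $D_1$, and at most one of its arcs in $A_W$ is not capped. Each of these three exceptions affects at most two of the arcs in $F$. So some arc $u$ of $E_1$ in $F$ misses $D_1$ and has both ends at endpoints of members of $\mathcal B$.

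The arc $u$ lies in one component of $F\setminus D_1$. The rectangles abutting this component along $c$ and along $c'$ differ in the cyclic order by $\pm2^{\pm1}$ modulo $7$, by the choice of slope. So they are neither equal nor adjacent.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:three}}

Suppose that $D\subset V$ and $E\subset W$ are essential disks whose boundaries meet at most twice. We may assume that both are positioned as above. By Lemma~\ref{lem:trace}~(2), their boundaries do not both lie in $X$.

Suppose that $\partial D\subset X$. By Lemma~\ref{lem:trace}~(1), $E$ has exactly two terminal traces, each meeting $\partial D$ once. They are shadows by Lemma~\ref{lem:trace}~(3), and this contradicts \eqref{eq:three}. The case $\partial E\subset X$ is symmetric.

So each disk has at least two terminal traces, and some terminal trace of $D$ misses one of $E$. These two are shadows of the same component, say $K$. By \eqref{eq:three}, each disk has at least three terminal traces. Therefore every terminal trace of either disk misses some terminal trace of the other, and so is a shadow.

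If one disk had terminal shadows of both $K$ and $K'$, its boundary would meet every terminal trace of the other disk, giving three intersection points. Hence all terminal traces are shadows of $K$, and we obtain fans $D_1$ and $E_1$. By Lemma~\ref{lem:fan}, $C$ has genus $0$. Let $\mathcal B$ be as in that lemma.

Call a rectangle $Q$ {\em inner} if both of its sides on $D_1$ are capped. The remaining rectangles, if any, are two adjacent ones. An inner rectangle and its two terminal pieces form a disk in $V_0$. Push its boundary into $X$, and off the two shadows, to obtain a curve $\delta_Q$. A shadow $b\in\mathcal B$ meets $\delta_Q$ once for each endpoint that it has in $Q$.

Let $a$ be one of the two shadows defining $\delta_Q$. The closed curve $a\cup b\subset S$ is homotopic to $K$ in $Y$, so its algebraic intersection number with $\delta_Q$ is $0$ or $\pm\xi(K)$. By \eqref{eq:mu}, $b$ has either both endpoints in $Q$ or neither.

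If some $\delta_Q$ is essential in $X$, it meets every $b\in\mathcal B$ by Lemma~\ref{lem:trace}~(1). Then all endpoints of $\mathcal B$ lie in $Q$. If every $\delta_Q$ is inessential, then no $b\in\mathcal B$ has an endpoint in an inner rectangle. Indeed, such a $b$ would be parallel to a $V$-shadow, making $K$ null-homotopic. Both alternatives contradict Lemma~\ref{lem:fan}. \qed

\section{Proof of Theorem~\ref{thm:orbit}}\label{sec:orbit}

We treat $\partial F$; the argument for $\partial F'$ is identical. We first describe a move on pairs of curves, and then show that every isotopy of $T$ decomposes into such moves.

\subsection{Necks}

\begin{definition}
A {\em neck} is a four-holed sphere $R\subset\Sig$ whose boundary curves are nontrivial in $\pi_1M$ and are divided into two pairs, its {\em ends}, subject to the following conditions.
\begin{itemize}
\item $R$ contains a meridian $m$ of $V$ and a meridian $m'$ of $W$, each separating one end from the other.
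\item The two curves of each end are joined in $R$ by two disjoint arcs, one missing $m$ and the other missing $m'$.
\end{itemize}
\end{definition}

Thus $m$ and $m'$ are the band sums of either end along its two arcs, and $R$ is a regular neighborhood of that end together with those arcs.

\begin{lemma}\label{lem:neck}
Let $R$ be a neck with ends $\partial F=c\cup c'$ and $d\cup d'$. Then every neck having $d\cup d'$ as an end is isotopic to $R$.
\end{lemma}

\begin{proof}
Since $F$ contains no meridian, $R$ lies outside $F$. Let $R_2$ be another neck with end $d\cup d'$. The complement of $F\cup R$ contains no meridian by Proposition~\ref{prop:three}, so $R_2\subset F\cup R$.

Let $a,b\subset R_2$ be the disjoint arcs from $d$ to $d'$ whose band sums bound disks $D\subset V$ and $E\subset W$. Isotope $a\cup b$ to meet $\partial F$ minimally. In this proof we cut $D$ and $E$ only along $A_V$ and $A_W$. As before, no terminal piece lies in $C$.

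Let $\Delta$ be a terminal piece of $D$. We claim that $\Delta\cap\Sig\subset R$ can be isotoped off $m$. Choose a disk in $V$ bounded by $m$ and disjoint from $A_V$. If $\Delta\cap\Sig$ met $m$ essentially, an outermost arc of intersection in $\Delta$ would give an essential arc from $m$ to itself in one of the two pairs of pants of $R\setminus m$. Surgery along the outermost subdisk would then give a disk bounded by a component of $\partial R$. This is impossible, and the claim follows.

If $a\subset R$, it follows that $\partial D$ is isotopic to $m$, and that $a$ can be isotoped off $m$. In this case put $x=a$.

Otherwise let $x=\Delta\cap\Sig$ for any terminal piece $\Delta$. By the claim, $x$ either joins $c$ to $c'$, or joins one of these curves to itself and cuts off the other. In particular $x$ is not one of the two arcs of $\partial D$ that turn around $d$ or $d'$. So it is a parallel copy of a subarc of $a$.

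Define $y$ in the same way from $b$ and $E$. Then $x$ and $y$ are disjoint, $x$ misses $m$, and $y$ misses $m'$. An essential arc in a four-holed sphere misses exactly one non-peripheral curve, and $m\ne m'$. So $y$ cannot be isotoped off $m$.

Suppose that $x$ joins a curve to itself. Then $y$ lies in the annulus cut off by $x$, joins $d$ to $d'$, or is parallel to $x$. In each case $y$ can be isotoped off $m$, a contradiction. By symmetry, $y$ does not join a curve to itself either. If $x$ and $y$ belong to different ends, then again $y$ misses the band sum $m$ along $x$. Only two possibilities remain.

If $x$ and $y$ both join $d$ to $d'$, then $a\cup b\subset R$, and $R_2$ is isotopic to $R$.

Otherwise, every choice of $x$ and $y$ joins $c$ to $c'$. Then $D$ and $E$ have fans $D_1$ and $E_1$ whose arcs in $F$ and shadows are disjoint. By Lemma~\ref{lem:fan}, $C$ has genus $0$. The shadows of $D_1$ are mutually parallel in $R$, and those of $E_1$ are not parallel to them. So all shadows of $E_1$ lie in the one complementary region that contains $d\cup d'$. Their endpoints therefore lie between two consecutive capped arcs of $D_1$, that is, in at most two adjacent rectangles. This contradicts Lemma~\ref{lem:fan}.
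\end{proof}

Let $\mathcal G$ be the graph whose vertices are isotopy classes of pairs of disjoint curves on $\Sig$, with an edge joining the ends of each neck. The group $\MCG(M,\Sig)$ acts on $\mathcal G$. By Lemma~\ref{lem:neck}, the component of $\partial F$ is a star centered at $\partial F$.

\subsection{The graphic}

\begin{lemma}\label{lem:graphic}
If $\gamma\in\Isot(M,\Sig)$, then $\partial F$ and $\gamma(\partial F)$ lie in the same component of $\mathcal G$.
\end{lemma}

\begin{proof}
Let $T_s$, $s\in[0,1]$, be an isotopy from $T$ to $\gamma(T)$. Let $f\colon M\to J$ be a sweep-out with $f^{-1}(0)=\Sig$. Write $\Sig_t=f^{-1}(t)$, $V_t=f^{-1}[-1,t]$ and $W_t=f^{-1}[t,1]$, and identify these with $\Sig$, $V$ and $W$ using the product structure.

We put the family in general position as in \cite{RS96,BD06}. For all but finitely many $s$, the function $f|_{T_s}$ is Morse away from the spines and has distinct critical values. We call such $s$ {\em generic}. At any other $s$ there is a single degeneracy: a birth--death point, two critical points at one level, or a non-transverse intersection with a spine.

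Suppose that $T_s$ is transverse to $\Sig_t$. Label $(s,t)$ by $V$ if some curve of $T_s\cap\Sig_t$ is trivial in $T_s$ and is a meridian of $V_t$. Define the label $W$ similarly, and call $(s,t)$ {\em good} if it has no label. At a good point, each intersection curve is trivial in both surfaces or essential in both. This follows from the incompressibility of $T_s$ and an innermost disk argument.

The torus $T_s$ cannot be isotoped off either spine. So $(s,t)$ has label $V$ for $t$ near $-1$, and label $W$ for $t$ near $1$. The points $(0,0)$ and $(1,0)$ are good, with intersections $\partial F$ and $\gamma(\partial F)$.

\begin{claim}\label{clm:order}
For generic $s$, the regular levels consist of levels labeled $V$, followed by a nonempty set of good levels, followed by levels labeled $W$.
\end{claim}

\begin{proof}
By Proposition~\ref{prop:three}, no point has both labels. The curves just above and just below a single critical point can be made disjoint in $\Sig$. So the label cannot change directly from $V$ to $W$, and good levels exist.

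Suppose that $t$ is good and that some $t'>t$ has label $V$. The meridian at level $t'$ bounds a disk in $T_s$, and this disk meets $\Sig_t$ only in trivial curves. So the meridian is null-homotopic in $W_t$, and hence in $W_{t'}$. By Dehn's lemma it is also a meridian of $W$, a contradiction. Similarly, no level below a good one has label $W$.
\end{proof}

We next attach an invariant to a good point. Consider the groupoid $\mathcal A_V$ defined as follows. Its objects are isotopy classes of oriented essential curves on $\Sig$. Its morphisms are free homotopies in $V$ between such curves, taken up to homotopy and up to composition with homotopies in $\Sig$. Define $\mathcal A_W$ similarly.

At a good point, orient the essential intersection curves in parallel on $T_s$. They cut $T_s$ into annuli. Replace each maximal disk of $T_s$ bounded by a trivial curve by the corresponding disk in $\Sig_t$. The annuli then give morphisms lying alternately in $\mathcal A_V$ and $\mathcal A_W$. We obtain a cyclic word $w(s,t)$ in the free product of the two groupoids over their common set of objects.

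This word is not conjugate into either factor, since $\pi_1T\cong\Z^2$ injects into $\pi_1M$ while $\pi_1V$ and $\pi_1W$ are free. So it has a cyclically reduced form of length at least two, which is unique up to cyclic permutation and the choice of orientations. In particular, if there are exactly two essential curves, then the word is already reduced, and the reduced word determines this pair of curves up to isotopy.

\begin{claim}\label{clm:word}
For generic $s$, the reduced form of $w(s,t)$ is the same for all good levels $t$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:order}, it suffices to cross one critical level between two good levels. A center does not change the word. At a saddle, three curves cobound a pair of pants both in $T_s$ and in $\Sig$. On a torus, at least one of the three is trivial, and that curve is then trivial in $\Sig$ as well.

The word is unchanged unless the other two curves are essential and lie at the same level. In that case the annulus between them is the union of the pair of pants and a disk. Since handlebodies are aspherical, this annulus is homotopic into $\Sig$, so it is an identity morphism. Crossing the saddle deletes this letter and composes its two neighbors, or does the reverse.
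\end{proof}

Write $w(s)$ for this reduced word. It is locally constant near any $s_0$ that has a good level.

\begin{claim}\label{clm:toggle}
Suppose that $s_0$ has no good level. Then for generic $s$ near $s_0$, each good level has exactly two essential curves. The pairs that occur in this way are ends of a single neck.
\end{claim}

\begin{proof}
By Claim~\ref{clm:order} and continuity, there is a critical level $t_0$ with label $V$ just below it and label $W$ just above it. Let $m$ and $m'$ be the corresponding meridians. They intersect in $\Sig$. So both run along a connected component $\Gamma$ of $T_{s_0}\cap\Sig_{t_0}$ that contains two saddles. Moreover the normals of the two surfaces agree at one saddle and disagree at the other, since otherwise the curves above and below could be made disjoint.

The graph $\Gamma$ has two vertices and four edges. Denote its four smoothings by $\Gamma_{\pm\pm}$, where the signs record whether the level lies above or below each saddle. Then $m\subset\Gamma_{--}$ and $m'\subset\Gamma_{++}$. A neighborhood of $\Gamma$ in $T_{s_0}$ has boundary $\Gamma_{--}\cup\Gamma_{++}$. A neighborhood $R$ of $\Gamma$ in $\Sig$ has boundary $\Gamma_{+-}\cup\Gamma_{-+}$. In $R$, the smoothings $\Gamma_{--}$ and $\Gamma_{++}$ cross once along each edge.

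By Proposition~\ref{prop:three}, $m$ and $m'$ share at least three edges. A loop edge is an entire component of $\Gamma_{--}$ or of $\Gamma_{++}$, so it is not shared. If $\Gamma$ had one loop edge, it would have two. Therefore all four edges join the two vertices. Each component of a smoothing then uses an even number of edges, so $m=\Gamma_{--}$ and $m'=\Gamma_{++}$.

It follows that the neighborhood of $\Gamma$ in $T_{s_0}$ is a two-holed torus, and its complement consists of two disks. Each of $\Gamma_{+-}$ and $\Gamma_{-+}$ has two components, so $R$ is a four-holed sphere.

For generic $s$ near $s_0$, the good levels lie between the two saddles. Their intersection curves are $\Gamma_{+-}$ or $\Gamma_{-+}$, together with curves that lie in the two disks and so are trivial. The two curves of the smoothing are parallel in $T_s$. If they were trivial in $T_s$, they would be trivial in $\Sig$, and so would their band sum $m$. Hence they are essential in $T_s$.

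Finally, the two vertices give disjoint arcs joining these two curves, with band sums $m$ and $m'$. So if the two sides of $s_0$ give different smoothings, $R$ is a neck with these smoothings as its ends. If they give the same smoothing, the pair does not change.
\end{proof}

The values $s_0$ of Claim~\ref{clm:toggle} are finite in number. They divide $[0,1]$ into intervals on each of which $w(s)$ is constant. At both ends of each such interval there are exactly two essential curves, so the two ends give the same pair. Across each $s_0$ the pair stays fixed or moves along an edge of $\mathcal G$. This proves the lemma.
\end{proof}

By Lemma~\ref{lem:graphic}, $\Isot(M,\Sig)$ preserves the star centered at $\partial F$. An automorphism of a star fixes the center unless the star is a single edge. This proves Theorem~\ref{thm:orbit}. \qed

\section{Proof of the main results}\label{sec:main}

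\subsection{A homomorphism to a free group}

Let $G_1\subset\MCG(M,\Sig)$ consist of the classes that preserve the orientation of $M$, the handlebody $V$, and, up to isotopy, each of $F$ and $F'$ together with each of their boundary components. The subsurface $F$ is the only side of $\partial F$ that contains no meridian, and similarly for $F'$. So by Theorem~\ref{thm:orbit}, $G_1\cap\Isot(M,\Sig)$ has finite index in $\Isot(M,\Sig)$. Restricting to $X$, we see that $G_1$ acts on $S$ by mapping classes that fix each of the four punctures.

\begin{lemma}\label{lem:finite}
After $p'$ and $q'$ are forgotten, the image of $G_1$ in the mapping class group of $(S,p,q)$ is finite.
\end{lemma}

\begin{proof}
We first show that, up to isotopy in $S\setminus\{p,q\}$, only one curve bounds a meridian disk of $V_Y$ that misses $K$. Take two such disks meeting minimally, and cut $V_Y$ along the first. This gives a ball with two scars.

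If the disks meet, an outermost subdisk of the second gives an arc from one scar to itself. The subdisk misses $K$, so $p$ and $q$ lie on the same side of this arc. The other side therefore contains only the second scar. Then every arc leaving the second scar ends on the first, so the first scar has more endpoints than the second. This is impossible. Hence the disks are disjoint. One of the two annuli between their boundaries contains neither $p$ nor $q$, and uniqueness follows.

Choose such a curve $m_0\subset X$ whose disk lies in $V_0$. For $\gamma\in G_1$, the curve $\gamma(m_0)\subset X$ is essential in $S$ and bounds a disk in $V$. Since $A_V$ and $A'_V$ are incompressible, it bounds a disk in $V_0$. So $G_1$ fixes the class of $m_0$ in $S\setminus\{p,q\}$. It likewise fixes the analogous curve $m'_0$ for $W_Y$.

These two curves fill $S\setminus\{p,q\}$. Indeed, a non-peripheral essential curve disjoint from both would either have slope $\mu$ or bound a disk containing $p$ and $q$. The multiplicities in \eqref{eq:chain} would then differ by at most two. The stabilizer of a filling pair of curves is finite, and the lemma follows.
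\end{proof}

Let $G\subset G_1$ be the kernel of the action in Lemma~\ref{lem:finite}, and put
\[
N=G\cap\Isot(M,\Sig).
\]
Then $N$ is normal in $G$ and has finite index in $\Isot(M,\Sig)$. Now forget only $q'$. By the Birman exact sequence \cite{FM12}, each element of $G$ acts on $(S,p,q,p')$ by pushing $p'$ around a loop. With the usual convention on the order of composition, this defines a homomorphism
\[
\rho\colon G\longrightarrow\pi_1(S\setminus\{p,q\},p')
\]
to a free group. We write $\xi\rho\colon G\to\Z$ for the value of $\xi$ on the resulting loop.

\begin{lemma}\label{lem:twists}
There are $\tau,\tau'\in G$ such that $[\tau,\tau']\in N$, $\rho([\tau,\tau'])\ne1$ and $\xi\rho(\tau)\neq0$.
\end{lemma}

\begin{proof}
Consider the embeddings $u\mapsto(u+\theta,0,a\cos u)$ of the circle. For $0\le a<1/2$ they all miss $K'$, which has height $\pm1/2$ at the two crossings. For $a>0$ they meet $S$ transversely, at $u=\pm\pi/2$.

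Starting from $K$, decrease $a$ from $1/2$ to $1/4$, increase $\theta$ from $0$ to $2\pi$, and then restore $a$. This loop of embeddings extends to an isotopy of $Y$ that preserves $S$, fixes $N(K')$, and returns $N(K)$ pointwise to itself. Extend its final map by the identity on both caps, and call the result $\tau$. Define $\tau'$ by exchanging the roles of $K$ and $K'$.

Replacing $1/4$ by $0$ gives a homotopic loop of embeddings, in which $K$ is flattened, slid along itself, and unflattened. So $\tau$ is isotopic in $M$ to a diffeomorphism supported in a collar of $T$. Similarly, $\tau'$ is isotopic to one supported in a collar of $T'$. Hence $[\tau,\tau']\in\Isot(M,\Sig)$.

On $S$, the map $\tau'$ pushes $p'$ and $q'$ once in the vertical direction. So $\tau'\in G$, and $\rho(\tau')$ is the vertical loop through $p'$ or its inverse. The map $\tau$ pushes $p$ and $q$ once in the horizontal direction. Compose this motion with the opposite loop of translations of $S$. We see that $\tau$ is also obtained by keeping $p$ and $q$ fixed and pushing $p'$ and $q'$ horizontally. So $\tau\in G$, and $\rho(\tau)$ is the horizontal loop through $p'$ or its inverse.

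In particular $\xi\rho(\tau)=\pm\xi(K)\neq0$. The two loops are independent in $H_1(S)$, so they are not powers of a common element. Hence they do not commute in the free group.
\end{proof}

\begin{lemma}\label{lem:winding}
The homomorphism $\xi\rho$ vanishes on $N$.
\end{lemma}

\begin{proof}
Let $\gamma\in N$. We may assume that $\gamma$ preserves $F$ and $F'$, and fixes points $z\in\partial F$ and $z'\in\partial F'$ on the circles around $p$ and $p'$. Label the components of $\partial F$ so that $z\in c$. Choose an arc $\lambda\subset X$ from $z$ to $z'$. The loop $\ell=\gamma(\lambda)\lambda^{-1}\subset X$ is homologous in $S$ to $\pm\rho(\gamma)$. So we must show that $\xi(\ell)=0$.

Take an isotopy from the identity of $M$ to $\gamma$, and let $\omega$ and $\omega'$ be the loops traced by $z$ and $z'$. Then $\gamma$ acts on $\pi_1(M,z)$ by conjugation by $\omega$, and
\begin{equation}\label{eq:ell}
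\ell=\omega^{-1}\cdot\lambda\omega'\lambda^{-1}\quad\text{in }\pi_1(M,z).
\end{equation}

The core of $A_V$ meets every meridian of $V_C$. So $\pi_1V_C$ is the smallest free factor of $\pi_1V$ containing $\pi_1F$, and hence $\gamma$ preserves it. Likewise $\gamma$ preserves $\pi_1W_C$. Thus $\omega$ normalizes the images of both groups in $\pi_1M$, and therefore normalizes $\pi_1C$.

A factor of an amalgam that properly contains the edge group is its own normalizer. Applying this to the splitting of $\pi_1M$ along $T$ gives $\omega\in\pi_1C$. Applying it to $\pi_1V_C*_{\pi_1F}\pi_1W_C$ then gives
\[
\omega\in\pi_1V_C\cap\pi_1W_C=\pi_1F.
\]
In the same way, $\omega'\in\pi_1F'$.

By \eqref{eq:ell}, $\omega$ also lies in $\pi_1(M_0\cup C')$, so $\omega\in\pi_1T$. By \eqref{eq:peripheral}, $\omega$ is a power of $c$, which is a meridian of $K$. Similarly, $\omega'$ is a power of a meridian of $K'$. Since $\pi_1M_0$ injects into $\pi_1M$, equation \eqref{eq:ell} holds in $\pi_1M_0$. Hence $\ell$ is null-homotopic in $Y$.
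\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The splittings of Section~\ref{sec:construction} have genus $g$, occur in infinitely many irreducible manifolds, and are strongly irreducible by Proposition~\ref{prop:three}.

The group $\rho(N)$ is normal in the free group $\rho(G)$. It is nontrivial by Lemma~\ref{lem:twists}. By Lemmas~\ref{lem:twists} and~\ref{lem:winding}, it lies in the kernel of a nonzero homomorphism $\rho(G)\to\Z$, so it has infinite index. Therefore $\rho(N)$ is free of infinite rank. Since $N$ has finite index in $\Isot(M,\Sig)$, the latter is not finitely generated. \qed

\subsection{Proof of Corollary~\ref{cor:space}}

The manifold $M$ is Haken and has a hyperbolic JSJ piece, so $\pi_1M$ has trivial center. By Theorem~\ref{thm:JM}, each component of $\He(M,\Sig)$ has fundamental group $\Isot(M,\Sig)$, which is not finitely generated. This gives the first assertion, and the second follows from Theorem~\ref{thm:thick}. \qed

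\end{document}
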